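\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\dn}{\dim_{\mathrm{nuc}}}
\newcommand{\dnp}{\dim^{+1}_{\mathrm{nuc}}}
\newcommand{\dR}{\dim_{\mathrm{Rok}}}
\newcommand{\dRp}{\dim^{+1}_{\mathrm{Rok}}}

\title[Rokhlin dimension and graded matrices]{Rokhlin dimension for
$C^*$-correspondences via graded matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under a quasidiagonality hypothesis, Brown, Tikuisis and Zelenberg bounded the
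nuclear dimension of a Toeplitz--Pimsner algebra in terms of the nuclear
dimension of the coefficient algebra and the Rokhlin dimension of the
correspondence. We give a short proof with the same constant. It factors through
graded matrices over the Toeplitz--Pimsner algebra itself, on which a Rokhlin
tower defines an order zero map directly. A separate argument removes the
quasidiagonality hypothesis at the cost of a factor of four.
\end{abstract}

\maketitle

\section{Introduction}

Nuclear dimension, due to Winter and Zacharias \cite{WZ}, is the version of
covering dimension that appears as the regularity hypothesis in the
classification of simple nuclear $C^*$-algebras (see \cite{TWW}). One therefore
wants to know which constructions keep it finite. Hirshberg, Winter and Zacharias
\cite{HWZ} proved that crossed products by automorphisms of finite Rokhlin
dimension do. Brown, Tikuisis and Zelenberg \cite{BTZ} then defined Rokhlin
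dimension for $C^*$-correspondences and obtained the following theorem, which is
the subject of this note.

\begin{thm}[{\cite[Theorems 1.1 and 4.17]{BTZ}}]\label{main}
Let $A$ be a separable unital $C^*$-algebra and $\cH$ a countably generated
correspondence over $A$ satisfying condition (QD) of Definition \ref{QD}. Then
\[
\dn(\cT(\cH))+1\le 2\,(\dn(A)+1)(\dR(\cH)+1).
\]
\end{thm}

Condition (QD) is exactly the hypothesis of \cite{BTZ}. It holds for instance
when $\cH$ is finitely generated projective. The authors of \cite{BTZ} expected
it to be unnecessary, and we confirm this up to the value of the constant.

\begin{thm}\label{general}
For every countably generated correspondence $\cH$ over a separable unital
$C^*$-algebra $A$,
\[
\dn(\cT(\cH))+1\le 8\,(\dn(A)+1)(\dR(\cH)+1).
\]
\end{thm}

Both bounds pass to the Cuntz--Pimsner algebra $\cO(\cH)$, which is a quotient of
$\cT(\cH)$.

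The proof in \cite{BTZ} factors through operators on a truncated Fock module, and
most of its length goes into getting back to $\cT(\cH)$. The incoming maps are
first built for free modules, from infinite rows of creation operators and a
passage to the Cuntz--Pimsner quotient. They are then transferred to $\cH$ by
stabilization, an auxiliary left action and a gauge-invariant uniqueness theorem.
We factor instead through a subalgebra $B_p\subset M_p(\cT(\cH))$ whose $(i,j)$
entries have gauge degree $i-j$. A Rokhlin tower gives a row $R$ of length $p$,
and $R^*R$ is a diagonal matrix commuting with $B_p$. So $b\mapsto RbR^*$ has
order zero. This observation (Lemma \ref{incoming}) replaces the whole of
\cite[Section 4.2]{BTZ}.

Several ingredients are borrowed. The use of two tapered windows for each tower,
and of row compressions, comes from \cite[Theorem 4.1]{HWZ} and \cite{BTZ}. The
induction in Lemma \ref{dimB} is modelled on \cite[Lemma 4.1]{BTZ}. Graded
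matrices are the usual picture of a crossed product by the circle, so our
factorization can be seen as a finite piece of Takai duality \cite{Takai}. In a
similar spirit, Hirshberg and Phillips \cite{HP} bound $\dn(\cO_n)$ by writing
$\cO_n\otimes\bK$ as a crossed product by a Rokhlin automorphism. We use none of
these results as black boxes.

Section \ref{prelim} collects standard material, and Section \ref{rokhlin}
recalls the definition of Rokhlin dimension. Theorem \ref{main} is proved in
Section \ref{proof}. Section \ref{noQD}, which is not needed for Theorem
\ref{main}, proves Theorem \ref{general}.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
We write c.p.(c.) for completely positive (and contractive), and $\dim^{+1}$ for
$\dim+1$. A $C^*$-algebra $C$ is identified with the constant sequences in
$C_\infty=\ell^\infty(\mathbb N,C)/c_0(\mathbb N,C)$.

\subsection{Order zero maps and nuclear dimension}
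A c.p.\ map has \emph{order zero} if it takes orthogonal positive elements to
orthogonal elements. Let $S\subset C$ be finite and $\epsilon>0$. An
\emph{$n$-approximation} of $C$ for $(S,\epsilon)$ is a triple
$(K,\alpha,\beta)$, where $K=K^{(0)}\oplus\dots\oplus K^{(n)}$ is a
finite-dimensional $C^*$-algebra, $\alpha\colon C\to K$ is c.p.c.,
$\beta\colon K\to C$ is c.p.c.\ order zero on each \emph{colour} $K^{(i)}$, and
$\|\beta\alpha(c)-c\|<\epsilon$ for $c\in S$. One has $\dn(C)\le n$ when these
exist for all $(S,\epsilon)$. We use three standard facts.
\begin{enumerate}
\item[(N1)] Nuclear dimension does not increase on passing to a quotient, a
hereditary subalgebra or the stabilization. For a finite direct sum it is the
maximum over the summands \cite[Propositions 2.3 and 2.5]{WZ}.
\item[(N2)] A c.p.c.\ order zero map from a finite-dimensional $C^*$-algebra
into a quotient $C/J$ lifts to a c.p.c.\ order zero map into $C$
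\cite[Proposition 1.2.4]{Winter}.
\item[(N3)] A c.p.c.\ map from a $C^*$-subalgebra of $M$ to a finite-dimensional
$C^*$-algebra has a c.p.c.\ extension to $M$ (Arveson's theorem; see \cite{BO}).
\end{enumerate}

The next two lemmas are known, and we prove them for completeness. The first is a
form of the usual factorization criterion (compare \cite[Lemma 2.3]{BTZ}).

\begin{lem}\label{criterion}
Let $X$ span a dense subspace of a $C^*$-algebra $C$, and fix $m,n$. Suppose that
for every finite $S\subset X$ and $\epsilon>0$ there are $C^*$-algebras
$B\subset M$ with $\dn(B)\le n$, a c.p.c.\ map $\phi\colon C\to M$, c.p.c.\ order
zero maps $\rho_1,\dots,\rho_m\colon B\to C_\infty$, and elements $c'\in B$ with
\[
\|\phi(c)-c'\|<\epsilon,\qquad
\Big\|\sum_j\rho_j(c')-c\Big\|<\epsilon\qquad(c\in S).
\]
Then $\dnp(C)\le m(n+1)$.
\end{lem}

\begin{proof}
Take an $n$-approximation $(K,\alpha,\beta)$ of $B$ for
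$(\{c':c\in S\},\epsilon)$, and extend $\alpha$ to $M$ by (N3). Since
$\|\beta\|\le n+1$, we have
\[
\Big\|\sum_j\rho_j\beta\alpha\phi(c)-c\Big\|<(m(n+2)+1)\epsilon\qquad(c\in S).
\]
The $m(n+1)$ maps $\rho_j\beta|_{K^{(i)}}$ are c.p.c.\ order zero. Lift them to
$\ell^\infty(\mathbb N,C)$ by (N2) and evaluate at a sufficiently late
coordinate. Together with $m$ copies of $\alpha\phi$, this gives an approximation
of $C$ through $K^{\oplus m}$ with $m(n+1)$ colours and the same error bound. The
composed maps have norm at most $m(n+1)$, so it is enough to have approximated
the elements of $X$.
\end{proof}

The second is \cite[Proposition 6.3]{RST}, after Kirchberg and Winter \cite{KW}.

\begin{lem}\label{extension}
Let $C$ be separable and let $J$ be an ideal with an approximate unit of
projections that is quasicentral in $C$. If $\dn(J)\le n$ and $\dn(C/J)\le n$,
then $\dn(C)\le n$.
\end{lem}

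\begin{proof}
We may take the approximate unit to be a sequence $(q_\nu)$. Put
$C_\nu=(1-q_\nu)C(1-q_\nu)$ and let $\pi\colon C\to C/J$ be the quotient map.
Then $\sigma(\pi(c))=((1-q_\nu)c(1-q_\nu))_\nu$ defines a $*$-homomorphism
$\sigma\colon C/J\to\prod C_\nu/\bigoplus C_\nu$.

Given $(S,\epsilon)$, take an $n$-approximation $(K,\alpha,\beta)$ of $C/J$ for
$(\pi(S),\epsilon)$. By (N2), lift $\sigma\beta$, one colour at a time, to maps
$\beta_\nu\colon K\to C_\nu$. Fix $\nu$ so large that $q=q_\nu$ satisfies
\[
\|\beta_\nu\alpha\pi(c)-(1-q)c(1-q)\|<\epsilon,\qquad
\|[q,c]\|<\epsilon\qquad(c\in S).
\]
As $qCq$ is hereditary in $J$, it has an $n$-approximation $(K',\alpha',\beta')$
for $(qSq,\epsilon)$. The ranges of $\beta_\nu$ and $\beta'$ are orthogonal, so
their colours can be merged in pairs. Thus
$c\mapsto(\alpha\pi(c),\alpha'(qcq))\in K\oplus K'$ and $\beta_\nu+\beta'$ form
an $n$-approximation of $C$ for $(S,3\epsilon)$.
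\end{proof}

\subsection{Correspondences and Toeplitz--Pimsner algebras}
References for this subsection are \cite{Pimsner} and \cite[Section 4.6]{BO}.
From now on $A$ is separable and unital. For a Hilbert $A$-module $\mathcal E$,
the algebra $\bK(\mathcal E)$ is the closed span of the operators
$e_{x,y}\colon z\mapsto x\langle y,z\rangle$. We need two facts about it.
\begin{enumerate}
\item[(K1)] If $\mathcal E$ is countably generated, then
$\dn(\bK(\mathcal E))\le\dn(A)$. Indeed, $\bK(\mathcal E)$ is a corner of
$A\otimes\bK$ by Kasparov's stabilization theorem, so (N1) applies.
\item[(K2)] If $\pi\colon A\to M$ is a $*$-homomorphism and
$V\colon\mathcal E\to M$ is linear with $V(x)^*V(y)=\pi(\langle x,y\rangle)$,
then $e_{x,y}\mapsto V(x)V(y)^*$ extends to a $*$-homomorphism
$\bK(\mathcal E)\to M$ \cite[Lemma 2.2]{KPW}.
\end{enumerate}

Let $\cH$ be a countably generated \emph{correspondence} over $A$, that is, a
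countably generated Hilbert $A$-module with a unital injective left action of $A$
by adjointable operators. With $\cH^{\otimes0}=A$, put
\[
\cF=\bigoplus_{j\ge0}\cH^{\otimes j},\qquad
\cF_p=\bigoplus_{0\le j<p}\cH^{\otimes j}.
\]
We call $x\in\cH^{\otimes j}$ \emph{homogeneous} and write $|x|=j$. Its creation
operator on $\cF$ is $T_x\colon z\mapsto x\otimes z$. These operators satisfy
$T_xT_y=T_{x\otimes y}$, and $T_x^*T_y=\langle x,y\rangle$ when $|x|=|y|$. They
generate the \emph{Toeplitz--Pimsner algebra} $\cT=\cT(\cH)$, which is the closed
span of the \emph{monomials} $T_xT_y^*$. The \emph{gauge action} of the circle
$\mathbb T$ on $\cT$ is given by $\gamma_\lambda(T_x)=\lambda^{|x|}T_x$.

For homogeneous $x,y$ with $k+\max(|x|,|y|)<p$, let $e_{x,y}\otimes1_k$ be the
operator on $\cF_p$ given by
\[
z'\otimes z''\mapsto x\langle y,z'\rangle\otimes z''
\qquad(|z'|=|y|,\ |z''|=k)
\]
on $\cH^{\otimes(|y|+k)}$, and by zero on the other summands. The closed span of
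these operators is denoted by $D_p(\cH)$.

\begin{definition}\label{QD}
The correspondence $\cH$ satisfies \emph{(QD)} if, for each $p$, the algebra
$\bK(\cF_p)$ has an approximate unit of projections that is quasicentral in
$D_p(\cH)$.
\end{definition}

\section{Rokhlin dimension and towers}\label{rokhlin}

\begin{definition}[{\cite[Definition 3.1]{BTZ}}]\label{rokdef}
One has $\dR(\cH)\le d$ if for each $p\ge1$ there are positive contractions
$f_i^l\in A_\infty\cap A'$, for $i\in\mathbb Z/p$ and $0\le l\le d$, such that
\begin{enumerate}
\item $f_i^lf_j^l=0$ for $i\ne j$;
\item $\sum_{i,l}f_i^l=1$;
\item $zf_i^l=f_{i+1}^lz$ in $\ell^\infty(\mathbb N,\cH)/c_0(\mathbb N,\cH)$ for
all $z\in\cH$.
\end{enumerate}
\end{definition}

By a \emph{tower} we shall mean a family $(g_i)_{i\in\mathbb Z/p}$ of pairwise
orthogonal positive contractions in $\cT_\infty$ with
\begin{equation}\label{tower}
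T_xg_i=g_{i+|x|}T_x\qquad\text{for all $i$ and all homogeneous $x$.}
\end{equation}
Each family $(f_i^l)_i$ above is a tower in $\cT_\infty\supset A_\infty$. Indeed,
\eqref{tower} holds for $|x|=0$ because $f_i^l\in A'$. It holds for $|x|=1$ by
(3), because $z\mapsto T_z$ is a contractive bimodule map. The general case
follows by taking products, sums and limits. A cyclic shift of a tower is again a
tower.

\section{Nuclear dimension of Toeplitz--Pimsner algebras}\label{proof}

\subsection{An algebra of graded matrices}
Fix $p\ge1$, and let $E_{ij}$, $0\le i,j<p$, be the matrix units of $M_p$. For
$0\le k<p$ define a linear map $V_k\colon\cF_{p-k}\to\cT\otimes M_p$ by
\[
V_k(x)=T_x\otimes E_{k+|x|,\,k}\qquad(x\text{ homogeneous}).
\]
Then $V_k(x)^*V_k(y)=\langle x,y\rangle\otimes E_{kk}$ for all
$x,y\in\cF_{p-k}$. By (K2) there is a $*$-homomorphism $\pi_k$ on
$\bK(\cF_{p-k})$ which, for homogeneous $x,y$, sends $e_{x,y}$ to
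\[
[x,y]_k:=V_k(x)V_k(y)^*=T_xT_y^*\otimes E_{k+|x|,\,k+|y|}.
\]
Let $J_k$ be its range. By (K1) and (N1), $\dn(J_k)\le\dn(A)$.

For $k\le l$ we have
\begin{equation}\label{action}
[x,y]_l\,V_k(z)=V_k\big((e_{x,y}\otimes1_{l-k})z\big)\qquad(z\in\cF_{p-k}).
\end{equation}
To check this, take $z$ homogeneous. Both sides vanish unless $|z|=|y|+l-k$. In
that case we may assume $z=z'\otimes z''$ with $|z'|=|y|$, and then both sides
equal $T_x\langle y,z'\rangle T_{z''}\otimes E_{l+|x|,k}$. Multiplying
\eqref{action} on the right by elements of $V_k(\cF_{p-k})^*$, and also taking
adjoints, we get
\begin{equation}\label{multiplier}
[x,y]_l\,\pi_k(c)=\pi_k\big((e_{x,y}\otimes1_{l-k})c\big),\qquad
\pi_k(c)\,[x,y]_l=\pi_k\big(c(e_{x,y}\otimes1_{l-k})\big)
\end{equation}
for $c\in\bK(\cF_{p-k})$. Hence
\[
B_{p,k}:=\overline{J_k+\dots+J_{p-1}}
\]
is a separable $C^*$-algebra containing $J_k$ as an ideal. Put $B_p=B_{p,0}$ and
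$B_{p,p}=0$.

\begin{lem}\label{dimB}
If $\cH$ satisfies (QD), then $\dn(B_p)\le\dn(A)$.
\end{lem}

\begin{proof}
By \eqref{multiplier}, $\pi_k$ takes the approximate unit of $\bK(\cF_{p-k})$
supplied by (QD) to an approximate unit of projections for $J_k$ that is
quasicentral in $B_{p,k}$. Moreover $B_{p,k}/J_k$ is a quotient of $B_{p,k+1}$.
So Lemma \ref{extension} gives $\dn(B_{p,k})\le\dn(A)$ by downward induction on
$k$.
\end{proof}

\subsection{Incoming maps}

\begin{lem}\label{incoming}
For every tower $(g_i)_{i\in\mathbb Z/p}$, the map
\[
\rho\colon B_p\to\cT_\infty,\qquad\rho(b)=\sum_{i,j=0}^{p-1}g_ib_{ij},
\]
is c.p.c.\ and has order zero.
\end{lem}

\begin{proof}
Let $R$ be the row $(g_0^{1/2},\dots,g_{p-1}^{1/2})$. By orthogonality,
$G:=R^*R=\operatorname{diag}(g_0,\dots,g_{p-1})$, so $\|R\|\le1$. By
\eqref{tower}, $G$ commutes with every $V_k(x)$, and hence with $B_p$. So does
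$G^{1/2}$, which means that $g_i^{1/2}b_{ij}=b_{ij}g_j^{1/2}$ for $b\in B_p$.
Therefore $\rho(b)=RbR^*$, and $\rho$ is c.p.c. Finally,
$\rho(b)\rho(c)=RbGcR^*=RGbcR^*$ vanishes whenever $bc=0$.
\end{proof}

\subsection{Proof of the main theorem}
The following estimate does not use (QD).

\begin{prop}\label{reduction}
$\dnp(\cT)\le2\,\dRp(\cH)\,\sup_p\dnp(B_p)$.
\end{prop}

\begin{proof}
We may assume that $d=\dR(\cH)$ and $n=\sup_p\dn(B_p)$ are finite. Let
$w\colon\mathbb R\to[0,1]$ be the continuous function whose square is $0$ off
$[\frac18,\frac78]$, is $1$ on $[\frac38,\frac58]$, and is affine on the two
remaining intervals. Then
\begin{equation}\label{partition}
w(s)^2+w(s+\tfrac12)^2=1\qquad(0\le s\le\tfrac12).
\end{equation}
Let $S$ be a finite set of monomials $T_xT_y^*$, all with $|x|,|y|\le N$, and let
$p>8N$ be even. Put $w_i=w(i/p)$ for $i\in\mathbb Z$, and
\[
\delta_p=\sup\{|w(s)-w(s')|:|s-s'|\le N/p\}.
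\]
By uniform continuity, $\delta_p\to0$ as $p\to\infty$.

For $\lambda\in\mathbb T$ let $\xi_\lambda$ be the column
$(w_i\lambda^{-i})_{i=0}^{p-1}$. Using normalized Haar measure, define
\[
\phi\colon\cT\to\cT\otimes M_p,\qquad
\phi(t)=\int_{\mathbb T}\gamma_\lambda(t)\otimes\xi_\lambda\xi_\lambda^*\,d\lambda.
\]
This map is c.p., and it is contractive because
$\phi(1)=\operatorname{diag}(w_i^2)$. For $t=T_xT_y^*\in S$ and $r=|x|-|y|$,
\[
\phi(t)=\sum_iw_iw_{i-r}\;t\otimes E_{i,i-r},
\]
where we sum over those $i$ with $w_iw_{i-r}\ne0$. Such $i$ satisfy
$i>p/8>|x|$, so $t\otimes E_{i,i-r}=[x,y]_{i-|x|}$. Thus $\phi(t)\in B_p$.

If $\rho$ is the map associated with a tower $(g_i)$ by Lemma \ref{incoming},
then $\rho\phi(t)=\sum_iw_iw_{i-r}g_it$. Since the $g_i$ are orthogonal positive
contractions,
\begin{equation}\label{error}
\Big\|\rho\phi(t)-\sum_{i=0}^{p-1}w_i^2g_it\Big\|\le\delta_p\|t\|.
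\end{equation}
Choose $f_i^l$ as in Definition \ref{rokdef}. Let $\rho_1,\dots,\rho_{2(d+1)}$ be
the maps associated with the towers $(f_i^l)_i$ and $(f_{i+p/2}^l)_i$, for
$0\le l\le d$. By \eqref{partition},
\[
\sum_{l=0}^d\sum_{i=0}^{p-1}w_i^2\,(f_i^l+f_{i+p/2}^l)=\sum_{i,l}f_i^l=1.
\]
Adding up \eqref{error} over these towers gives
\[
\Big\|\sum_j\rho_j\phi(t)-t\Big\|\le2(d+1)\delta_p\|t\|\qquad(t\in S),
\]
which is as small as we please for large $p$. Now apply Lemma \ref{criterion}
with $B=B_p$, $M=\cT\otimes M_p$, $m=2(d+1)$ and $t'=\phi(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Proposition \ref{reduction} with Lemma \ref{dimB}.
\end{proof}

\begin{rem}
It matters that the incoming maps are defined on $B_p$ and not on $D_p(\cH)$. Let
$A=\cH=\mathbb C$, let $\xi\in\cH$ be a unit vector, and let $p=2$. Then
$e_{1,1}\otimes1_1=e_{\xi,\xi}$ in $D_p(\cH)$, whereas $1\ne T_\xi T_\xi^*$ in
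$\cT$. So the rule $e_{x,y}\otimes1_k\mapsto g_{k+|x|}T_xT_y^*g_{k+|y|}$, stated
for arbitrary positive contractions $g_i\in A$ in \cite[Corollary 4.14]{BTZ}, is
not always well defined on $D_p(\cH)$. In $B_p$ the corresponding elements
$[1,1]_1$ and $[\xi,\xi]_0$ are distinct, and the issue does not arise.
\end{rem}

\section{Correspondences without the quasidiagonality condition}\label{noQD}

By Proposition \ref{reduction}, Theorem \ref{general} only requires a bound on
$\dn(B_p)$ that is independent of $p$. For an ideal $J$ in a $C^*$-algebra $C$,
Winter and Zacharias \cite[Proposition 2.9]{WZ} proved that
\begin{equation}\label{WZext}
\dnp(C)\le\dnp(J)+\dnp(C/J).
\end{equation}
Iterating this gives a bound that grows with $p$. We avoid the growth by cutting
$B_p$ into pieces, each involving only two consecutive $J_k$, and grouping the
pieces by parity. Cutting by nested quasicentral approximate units is a familiar
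technique for extensions; see \cite{BW,EFS}. In \cite{EFS} it is combined with
classification methods to get a uniform bound for graph algebras.

\begin{lem}\label{chain}
Let $C$ be a separable $C^*$-algebra, and let $L_0,\dots,L_{p-1}$ be
$C^*$-subalgebras with dense sum. Suppose that $\dn(L_k)\le n$ for all $k$, and
that $\overline{\operatorname{span}}\,L_lL_k=L_k$ for $k\le l$. Then
$\dnp(C)\le4(n+1)$.
\end{lem}

\begin{proof}
Put $L_{-1}=0$. Then $C_{\ge k}=\overline{L_k+\dots+L_{p-1}}$ is a $C^*$-algebra
with $L_k$ as an ideal. The sum $N_k=L_{k-1}+L_k$ is a closed ideal of
$C_{\ge k-1}$, and $\dnp(N_k)\le2(n+1)$ by \eqref{WZext} and (N1).

Take an approximate unit of $L_k$ that is quasicentral in $C_{\ge k}$. By
hypothesis it acts as an approximate unit on $L_0,\dots,L_k$, so it is
asymptotically central in all of $C$. Passing to subsequences, successively for
$k=0,1,\dots,p-1$, we obtain sequences $(a_{k,\nu})_\nu$ of positive contractions
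in $L_k$ whose classes $a_k\in C_\infty$ satisfy
\begin{equation}\label{units}
a_k\in C',\qquad a_kc=c\quad(c\in L_0+\dots+L_k),\qquad
a_ka_{k-1}=a_{k-1}\quad(k\ge1).
\end{equation}

Next we make the nesting exact. Let $\chi(s)=\min(2s,1)$ and
$\eta(s)=\max(2s-1,0)$ on $[0,1]$, so that $\chi\eta=\eta$. For $k=p-1,\dots,1$
in turn, replace $a_{k-1,\nu}$ by
\[
\eta(a_{k,\nu})\,a_{k-1,\nu}\,\eta(a_{k,\nu})\in L_{k-1}.
\]
By \eqref{units} this does not change the class $a_{k-1}$. Put
$u_{k,\nu}=\chi(a_{k,\nu})\in L_k$ and $u_{-1,\nu}=0$. For $k\ge1$ we now have
$u_{k,\nu}a_{k-1,\nu}=a_{k-1,\nu}$, and hence
$u_{k,\nu}u_{k-1,\nu}=u_{k-1,\nu}$. Therefore
\[
h_{k,\nu}=(u_{k,\nu}-u_{k-1,\nu})^{1/2}\in N_k
\]
are positive contractions with $h_{k,\nu}h_{l,\nu}=0$ for $|k-l|\ge2$. Their
classes $h_k$ commute with $C$, and \eqref{units} gives, for $c\in L_l$,
\begin{equation}\label{pieces}
h_kch_k=0\quad(k>l),\qquad\sum_{k\le l}h_kch_k=\chi(a_l)c=c.
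\end{equation}

Fix $\nu$ and let $H_k=\overline{h_{k,\nu}C_{\ge k-1}h_{k,\nu}}$, a hereditary
subalgebra of $N_k$. Put
\[
B=\bigoplus_kH_k\ \subset\ M=C^{\oplus p},\qquad
\phi(c)=(h_{k,\nu}\,c\,h_{k,\nu})_k .
\]
Then $\phi\colon C\to M$ is c.p.c.\ and $\dnp(B)\le2(n+1)$. Summing the even
coordinates, and summing the odd ones, defines two $*$-homomorphisms
$\rho_1,\rho_2\colon B\to C$. For $c\in L_l$, let $c'\in B$ be $\phi(c)$ with the
coordinates $k>l$ replaced by zero. By \eqref{pieces}, both $\|\phi(c)-c'\|$ and
$\|\rho_1(c')+\rho_2(c')-c\|$ tend to zero as $\nu\to\infty$. Lemma
\ref{criterion}, with $X=\bigcup_lL_l$ and $m=2$, finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Fix $p$. Put $P_k=\sum_{i<k}1\otimes E_{ii}=\sum_{i<k}[1,1]_i\in B_p$ and
$L_k=J_k+\mathbb CP_k$. Since $P_kJ_k=0$, the space $L_k$ is a $C^*$-algebra with
$\dn(L_k)\le\dn(A)$. The sum of the $L_k$ is dense in $B_p$.

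Let $k\le l$. We have $J_lJ_k\subset J_k$, $J_lP_k=0$ and $P_lP_k=P_k$. For
homogeneous $z$, the product $P_lV_k(z)$ equals $V_k(z)$ if $|z|<l-k$, and is
zero otherwise. Hence $L_lL_k\subset L_k$, and $L_lL_k$ contains $P_k$ and every
$[z,y]_k$ with $|z|<l-k$. If $|z|\ge l-k$, then $z$ is a limit of sums of tensors
$x\otimes z'$ with $|z'|=l-k$, and
\[
[x\otimes z',y]_k=[x,1]_l\,[z',y]_k
\]
by \eqref{action}. So $\overline{\operatorname{span}}\,L_lL_k=L_k$. Lemma
\ref{chain} gives $\dnp(B_p)\le4\dnp(A)$, and Proposition \ref{reduction}
completes the proof.
\end{proof}

\begin{rem}
The classification result \cite[Corollary 6.5]{BTZ} uses (QD) only to obtain
finite nuclear dimension, so Theorem \ref{general} allows that hypothesis to be
dropped there too. We do not know whether the constant $2$ is valid without (QD).
By the proof of Lemma \ref{dimB}, it would be if the nuclear dimension of an
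extension were always the larger of those of the ideal and the quotient. That is
an open question (see \cite{EFS}).
\end{rem}

\end{document}
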